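# Semiparametric Efficiency in Convexity Constrained Multi-Index Models: A Threshold at Three Indices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study least squares estimation of the index space in a regression model with $k$ linear indices and an unknown convex Lipschitz link. Efficiency of this estimator was known for $k=1$. For strongly convex links and homoscedastic errors, we prove that it is semiparametrically efficient when $k\le3$. For every $k\ge4$ it can fail to be $\sqrt n$-consistent. When $k\ge5$ we find its exact asymptotic behavior: the estimation error, multiplied by $n^{2/k}$, converges in probability to a constant given by an integral of the Hessian determinant of the link against the curvature of the design. For spherically symmetric covariates this bias is absent. The estimator is then efficient for every $k$ and every identifiable convex Lipschitz link, including piecewise affine links. The errors need only two moments. The proofs use neither an approximate score equation nor an entropy bound for the gradient of the fitted link.

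## 1 Introduction

Let $(X_i,Y_i)$, $1\le i\le n$, be i.i.d. copies of a pair $(X,Y)\in\mathbb R^d\times\mathbb R$ satisfying
$$Y=m_0(B_0^\top X)+\epsilon,\qquad \mathbb E(\epsilon\mid X)=0. \tag{1.1}$$
The $d\times k$ matrix $B_0$ has orthonormal columns, the link $m_0:\mathbb R^k\to\mathbb R$ is convex, and both are unknown. The integer $k<d$ is known. The parameter of interest is the column space of $B_0$, called the index space.

Convexity and dimension reduction often appear together, and one index is frequently too few.

**Example 1.1 (Production functions).** Suppose output is a concave function of a few aggregates, such as capital, labor and energy, each a weighted sum of recorded inputs. After a change of sign this is (1.1). With one index, all isoquants would be parallel hyperplanes.

**Example 1.2 (Max-affine regression).** A maximum of $k$ affine functions of $X$ with linearly independent slopes has the form (1.1). The link is piecewise affine, so it is neither smooth nor strongly convex.

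Let $\mathcal M_L$ be the class of convex $L$-Lipschitz functions on $\mathbb R^k$. We study the convex and Lipschitz constrained least squares estimator (CLSE)
$$(\hat m,\hat B)\in\operatorname*{arg\,min}_{m\in\mathcal M_L,\;B^\top B=I_k}\ \frac1n\sum_{i=1}^n\{Y_i-m(B^\top X_i)\}^2 . \tag{1.2}$$
Kuchibhotla, Patra and Sen (2023) introduced this estimator for $k=1$. They proved that it is efficient when the link is strongly convex with a Hölder derivative, and they left the case of a piecewise linear link open. Their theorem raises a general question: how far can a shape constraint replace smoothing in semiparametric inference? We answer it for model (1.1), under regularity conditions on the design and the errors.

1. If $k\le3$ and $m_0$ is strongly convex, $\hat B$ is asymptotically normal, and it is efficient under homoscedastic errors (Theorem 4.1).
2. If $k\ge5$ and $m_0$ is also $C^2$, the error of $\hat B$ equals $n^{-2/k}$ times an explicit deterministic matrix, up to smaller terms (Theorem 4.3). The matrix does not depend on $L$.
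3. If $k=4$, there is a smooth model with Gaussian errors in which the error is at least of order $\sqrt{\log n/n}$ (Theorem 4.5).
4. If $X$ is spherically symmetric, the conclusion of item 1 holds for all $k$, without strong convexity or differentiability of $m_0$ (Theorem 4.1).

### 1.1 Semiparametric efficiency and shape constraints in several dimensions

Work on index estimation under shape constraints has concerned univariate links. Besides the paper above, see Murphy, van der Vaart and Wellner (1999) and Balabdaoui, Groeneboom and Hendrickx (2019) for monotone links, and Chen and Samworth (2016) for consistency in additive index models. Estimators for several indices with a smooth link were developed by Hristache et al. (2001), Xia et al. (2002) and Dalalyan, Juditsky and Spokoiny (2008). Ma and Zhu (2014) and Luo, Li and Yin (2014) give the efficiency theory. These methods rely on bandwidths.

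For multivariate convex regression, see Seijo and Sen (2011), Balázs, György and Szepesvári (2015) and Mazumder et al. (2019). Kur et al. (2024) showed that in dimension $k\ge5$ the worst-case squared risk of least squares is $n^{-2/k}$ up to logarithms, which is suboptimal. Their lower bound uses piecewise affine functions that change with $n$. Our negative results concern a finite-dimensional parameter at a fixed smooth link, and they begin at $k=4$. We know of no earlier limit theory for (1.2) with $k\ge2$.

The single index proof does not carry over. It perturbs the fitted link between its kinks, and it uses the fact that derivatives of univariate convex Lipschitz functions form a Donsker class. For $k\ge2$ the gradients do not form a Donsker class. We work instead with the profile criterion, in the spirit of Murphy and van der Vaart (2000), and use three ideas.

*Conditioning.* For fixed $B$, the fitted link depends only on the pairs $(B^\top X_i,Y_i)$. Given these, the remaining coordinates of the $X_i$ are independent and nearly centered after regression on $B^\top X_i$. This controls the gradient of the profile criterion at each $B$, however complex the fit. Morrey's inequality then gives uniform control. Conditioning of this kind underlies the tests of Candès et al. (2018) and the exact single index test of Xu et al. (2026).

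*Deformation.* What remains of the gradient is the response of the residual sum of squares to a smooth deformation of the design points. We bound it by moving the fit with the points and restoring convexity by mixing with a strongly convex function. Murphy, van der Vaart and Wellner (1999) also perturb the argument of the link, and Nickl (2007) uses perturbations toward an interior true parameter.

*Measuring the overfit.* For $k\ge5$ we find the leading constant in the amount of noise that convex functions near $m_0$ can fit. This uses superadditivity, as in Euclidean combinatorial optimization (Steele 1997; Barthe and Bordenave 2013). For $k=4$ we adapt the stopped multiscale construction of Ajtai, Komlós and Tusnády (1984).

### 1.2 Organization of the exposition

Section 2 fixes notation and treats identifiability. Section 3 gives consistency. Section 4 contains the main theorems and a sketch of their proofs, and Section 5 lists open problems. Complete proofs are in the supplement, whose sections carry the prefix "S".

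## 2 Notation and estimation

### 2.1 Preliminaries

Rotate coordinates so that $B_0=(I_k,0)^\top$, and write $X=(U,V)$ with $U=B_0^\top X$. For $\theta\in\mathbb R^{(d-k)\times k}$ put
$$B_\theta=\begin{pmatrix}I_k\\ \theta\end{pmatrix}(I_k+\theta^\top\theta)^{-1/2},\qquad U_\theta=B_\theta^\top X .$$
Every $k$-dimensional subspace near the index space is spanned by exactly one $B_\theta$, and the truth is $\theta=0$. Let $\hat\theta$ be the coordinate of the span of $\hat B$, set to $0$ if there is none.

Write $\mathbb P_n$ for the empirical mean and $\|\cdot\|_n$ for the empirical $L_2$ norm. The profile criterion is
$$Q_n(\theta)=\min_{m\in\mathcal M_L}\mathbb P_n\{Y-m(U_\theta)\}^2 .$$
Let $\hat m_\theta$ attain the minimum and let $r_\theta=Y-\hat m_\theta(U_\theta)$. The fitted values are unique, being a projection onto a closed convex set. Since $\mathcal M_L$ is invariant under orthogonal maps, the profile criterion depends only on the span of $B$. It is continuous, so (1.2) has a solution. Our results apply to any solution.

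We use $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for Euclidean and Frobenius norms and inner products, $\|\cdot\|$ for operator norms, and $\|m\|_K=\sup_K|m|$. For a map $v$ let
$$R_v(u,u')=v(u')-v(u)-Dv(u)(u'-u).$$
For a convex or semiconvex function, the gradient means a fixed Borel selection of subgradients. Constants $c,C>0$ do not depend on $n$ or $\theta$.

### 2.2 Identifiability

We assume the following throughout.

**(A1)** $X$ has a Lebesgue density, and its support $\mathcal X$ is compact and convex. We put $\mathcal U=B_0^\top\mathcal X$.

**(A2)** $m_0\in\mathcal M_{L_0}$ for some $L_0<L$, and $\mathbb E[\nabla m_0(U)\nabla m_0(U)^\top]$ is nonsingular.

The last condition says that fewer than $k$ indices would not suffice. It identifies the index space. Indeed, suppose $m(B^\top x)=m_0(B_0^\top x)$ on $\mathcal X$ and $B^\top w=0$. Differentiating along $w$ gives $w^\top B_0\nabla m_0(U)=0$ almost surely, so $B_0^\top w=0$. Hence $B$ and $B_0$ have the same span.

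## 3 Convex and Lipschitz constrained LSE

We need one moment condition.

**(A3)** $\mathbb E(\epsilon^2\mid X)\le\bar\sigma^2<\infty$.

Define
$$\rho_n=\begin{cases}n^{-1/2},&k\le3,\\ n^{-1/2}\log n,&k=4,\\ n^{-2/k},&k\ge5.\end{cases}$$
The next result, proved in Section S.1, follows from standard entropy arguments. Its rate is crude for $k\le3$ but sufficient.

**Theorem 3.1.** *Under (A1)–(A3), $\hat\theta=o_p(1)$. Uniformly in $|\theta|\le1$,*
$$\|r_\theta-\epsilon\|_n^2+\int(\hat m_\theta-m_0)^2\,dP_U\le C|\theta|^2+O_p(\rho_n). \tag{3.1}$$
*For every sequence $t_n\to0$, $\sup_{|\theta|\le t_n}\|\hat m_\theta-m_0\|_{\mathcal U}=o_p(1)$.*

## 4 Semiparametric inference for the CLSE

Let $h_\theta(u)=\mathbb E(X\mid U_\theta=u)$. Let $g$ consist of the last $d-k$ coordinates of $h_0$, so that $g(U)=\mathbb E(V\mid U)$. We use the following conditions.

**(B1)** The law of $Y$ given $X$ depends only on $U$. Writing it as $\Lambda_U$, the Hellinger distance satisfies $d_H(\Lambda_u,\Lambda_{u'})\le C|u-u'|$ on $\mathcal U$.

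**(B2)** There is a bounded open convex set $\mathcal O\supset\mathcal U$ such that, for small $\theta$, the $h_\theta$ have $C^2$ versions on $\mathcal O$ with $\|h_0\|_{C^2(\mathcal O)}<\infty$ and $\|h_\theta-h_0\|_{C^2(\mathcal O)}\le C|\theta|$. We use these versions from now on.

**(B3)** For some $\kappa>0$, the function $m_0(u)-\kappa|u|^2/2$ is convex on $\mathcal O$.

Condition (B1) holds if $\epsilon$ is independent of $X$ and has finite Fisher information for location. It also holds for Bernoulli and Poisson responses whose means stay away from the boundary of their range. Condition (B2) holds for spherically symmetric $X$, where $h_\theta(u)=B_\theta u$ and $g\equiv0$. It also holds for every smooth positive density on an ellipsoid (Section S.8).

For $k=1$, conditions (B1) and (B2) are stronger than the corresponding ones of Kuchibhotla, Patra and Sen (2023). In exchange, we need no smoothness of $m_0$, and two error moments instead of five.

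### 4.1 Efficient score

Put
$$\ell(X)=\{V-g(U)\}\nabla m_0(U)^\top,\qquad S_n=\mathbb P_n[\epsilon\,\ell(X)],$$
and define the linear operator $J$ by $J\Delta=\mathbb E[\langle\Delta,\ell\rangle\,\ell]$. By (A1), $\operatorname{Var}(V\mid U)$ is almost surely positive definite. Together with (A2), this makes $J$ positive definite.

Suppose $\epsilon\sim N(0,\sigma^2)$ is independent of $X$. For a convex Lipschitz $a$, the path $s\mapsto(s\Delta,m_0+sa)$ lies in the model for small $s\ge0$. Its score is
$$\sigma^{-2}\epsilon\,\{\langle\Delta,V\nabla m_0(U)^\top\rangle+a(U)\}.$$
These scores form a convex cone, and differences of such functions $a$ are dense in $L_2(P_U)$. So the efficient score is $\epsilon\ell/\sigma^2$, and the variance bound is $\sigma^2J^{-1}$ (van der Vaart 1998, Theorem 25.20). This is also the bound at a homoscedastic law when only the conditional mean is modeled (Ma and Zhu 2014). We call an estimator *efficient* if it has influence function $J^{-1}\epsilon\ell$ under homoscedastic errors.

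### 4.2 Efficiency of the CLSE

The following theorem is proved in Section S.4.

**Theorem 4.1.** *Assume (A1)–(A3), (B1), (B2), and one of the following:*

*(i) $k\le3$ and (B3) holds;*

*(ii) $g$ is constant, with $k$ arbitrary.*

*Then*
$$\hat\theta=J^{-1}S_n+o_p(n^{-1/2}),$$
*so $\sqrt n\,\hat\theta$ is asymptotically normal. If $\mathbb E(\epsilon^2\mid X)\equiv\sigma^2>0$, then*
$$\sqrt n\,\hat\theta\xrightarrow{d}N(0,\sigma^2J^{-1}),\qquad \frac{n\{Q_n(0)-Q_n(\hat\theta)\}}{Q_n(\hat\theta)}\xrightarrow{d}\chi^2_{k(d-k)} . \tag{4.1}$$

The second limit in (4.1) gives confidence sets for the index space from residual sums of squares alone. Neither $g$ nor $\nabla m_0$ has to be estimated.

Part (ii) uses no rate of convergence for the link, and in particular no $n^{-1/4}$ condition. It covers Example 1.2. With $k=1$, it settles the limit law for a piecewise linear link whenever the design is spherically symmetric.

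### 4.3 The CLSE with more than three indices

Strong convexity gives the following rate in every dimension (Section S.4).

**Theorem 4.2.** *Under (A1)–(A3) and (B1)–(B3), $\hat\theta=O_p(\rho_n)$.*

For $k\ge5$ we identify the limit under one more condition.

**(B4)** $\epsilon$ is independent of $X$, the link is $C^2$ on $\mathcal O$ with Hessian $H$, and the density $f$ of $U$ is continuous on the interior of $\mathcal U$.

Let $\{Z_i\}$ be a unit rate Poisson process on $\mathbb R^k$, carrying i.i.d. marks $\epsilon_i$ distributed as $\epsilon$. Define
$$\mathfrak c=\lim_{R\to\infty}R^{-k}\,\mathbb E\sup\Big\{\sum_i\epsilon_i\varphi(Z_i):\ \varphi=0\text{ off }[0,R]^k,\ \ \varphi(u)+|u|^2/2\text{ is convex}\Big\}. \tag{4.2}$$
This constant depends only on $k$ and the error law. Let $\mathcal Lg$ be the vector with entries $\operatorname{tr}(H^{-1}\nabla^2g_a)$, $1\le a\le d-k$. The next theorem is proved in Sections S.5 and S.6.

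**Theorem 4.3.** *Let $k\ge5$, and assume (A1)–(A3) and (B1)–(B4). Then the limit (4.2) exists, $0<\mathfrak c<\infty$, and*
$$n^{2/k}\,\hat\theta\xrightarrow{p}J^{-1}b,\qquad b=-\frac{\mathfrak c}{k}\int_{\mathcal U}(\mathcal Lg)\,\nabla m_0^\top\,(\det H)^{1/k}f^{1-2/k}\,du. \tag{4.3}$$
*Moreover, $n^{4/k}\{Q_n(0)-Q_n(\hat\theta)\}\xrightarrow{p}\langle b,J^{-1}b\rangle$.*

If $b\ne0$, the CLSE is not $\sqrt n$-consistent, and confidence sets based on (4.1) have coverage tending to zero. This happens in simple models.

**Example 4.4.** Let $d=2k$. Let $(U,\tilde V)$ have density proportional to $1-u^\top\tilde v$ on the unit ball of $\mathbb R^{2k}$, and put $V=\tilde V-3U/(k+2)$. Then
$$f(u)\propto(1-|u|^2)^{k/2},\qquad g(u)=\frac{(|u|^2-4)\,u}{k+2}.$$
Take $1<L_0<L$. Let $m_0(u)=|u|^2/2$ for $|u|\le L_0$, and $m_0(u)=L_0|u|-L_0^2/2$ otherwise. Let $\epsilon\sim N(0,1)$ be independent of $X$. All our assumptions hold, with $\mathcal O$ a ball of radius slightly above one. Since $\mathcal Lg=2u$, for $k\ge5$ we get
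$$b=-\frac{2\mathfrak c}{k}\int uu^\top f^{1-2/k}\,du\ne0 .$$

The same example settles the remaining dimension (Section S.7).

**Theorem 4.5.** *In Example 4.4 with $k=4$, there is $c>0$ such that*
$$\mathbb P\big(|\hat\theta|\ge c\sqrt{\log n/n}\,\big)\to1 .$$

**Sketch of the proofs.** At almost every $\theta$, the criterion $Q_n$ is differentiable, and its gradient involves certain subgradients $\xi_i\in\partial\hat m_\theta(U_{\theta,i})$. Conditioning on $(U_{\theta,i},Y_i)_{i\le n}$ gives, in every dimension,
$$-\tfrac12\nabla Q_n(\theta)=S_n-J\theta+\beta_n(\theta)+\text{negligible terms},\qquad \beta_n(\theta)=\mathbb P_n[r_\theta\,g(U_\theta)\,\xi^\top].$$
Everything therefore depends on $\beta_n$. It is the derivative of the residual sum of squares when the design points are displaced along the fields $\Delta^\top g$. It vanishes if $g$ is constant, since translations do not change the fit.

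Under (B3), $\beta_n$ is bounded by a multiple of the overfit $\mathbb P_n[\epsilon(\hat m_\theta-m_0)(U_\theta)]$, up to a term of order $|\theta|^2$. The overfit is $o_p(n^{-1/2})$ for $k\le3$. For $k\ge5$ it is $n^{-2/k}\mathcal A(H)$ to first order, where
$$\mathcal A(A)=\mathfrak c\int_{\mathcal U}\{\det A(u)\}^{1/k}f(u)^{1-2/k}\,du . \tag{4.4}$$
A displacement along $sv$ acts like the change $H\mapsto H-s\sum_l(\partial_lm_0)\nabla^2v_l$. The matrix $b$ is the resulting derivative of $\mathcal A$.

## 5 Discussion

For the CLSE with a strongly convex link and a general smooth design, efficiency holds up to three indices and no further. The obstruction is that the amount of noise a convex function can absorb varies with the direction of projection. Least squares favors directions in which more noise can be absorbed.

Several questions remain open. For $k=4$ our upper and lower bounds differ by a factor $\sqrt{\log n}$. Links that are not strongly convex are covered only when $g$ is constant. We have not treated error laws that depend on $X$ beyond the indices, nor the estimator without a Lipschitz bound. Finally, Proposition S.5 isolates the whole bias in $\beta_n$. This suggests correcting the CLSE with an estimate of $g$ when $k\ge4$.

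---

# Supplement

## S.1 Proof of Theorem 3.1

We use the theorem of Bronshtein (1976): uniformly bounded, uniformly Lipschitz convex functions on a cube in $\mathbb R^k$ have sup-norm $\eta$-entropy at most $C\eta^{-k/2}$.

**Lemma S.1.** *Let $\mathcal G$ be a uniformly bounded class of functions of $X$ with sup-norm entropy at most $C\eta^{-k/2}$. Assume (A3).*

*(a) Both $\mathbb E\sup_{\mathcal G}|\mathbb P_n\epsilon\phi|$ and $\mathbb E\sup_{\mathcal G}|(\mathbb P_n-P)\phi|$ are at most $C\rho_n$.*

*(b) If $k\le3$, then $\mathbb E\sup_{\|\phi-\phi'\|_\infty\le\eta}|\mathbb P_n\epsilon(\phi-\phi')|\le Cn^{-1/2}\eta^{1-k/4}$.*

*(c) If $k\ge5$ and $G$ is a Borel set, then $\mathbb E\sup_{\mathcal G}|\mathbb P_n\epsilon\phi1_G|\le Cn^{-2/k}P(G)^{1-2/k}$, with $C$ independent of $G$.*

*Proof.* Symmetrize and condition on the data. The resulting Rademacher process has sub-Gaussian increments for the metric $n^{-1/2}\|\epsilon\|_n\|\phi-\phi'\|_\infty$. For a class of sup-norm radius $D$, Dudley's entropy bound is
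$$C\|\epsilon\|_n\inf_{0\le\gamma\le D}\Big\{\gamma+n^{-1/2}\int_\gamma^D\eta^{-k/4}\,d\eta\Big\}.$$
Take $\gamma=0$ for $k\le3$ and $\gamma=n^{-2/k}$ otherwise. This gives (a) and (b); for the second bound in (a), replace $\epsilon$ by $1$. For (c), condition on which observations fall in $G$. If there are $N$ of them, (a) gives the bound $CN^{1-2/k}/n$. Jensen's inequality finishes the proof. ∎

*Proof of Theorem 3.1.* Let $\hat m_B$ be the fit for a given $B$. Its residuals sum to zero, so $|\hat m_B(0)|\le|\mathbb P_nY|+L\sup_{\mathcal X}|x|$. With probability tending to one, all fits therefore lie in $\mathcal M^*=\{m\in\mathcal M_L:|m(0)|\le C\}$, and we may assume $m_0\in\mathcal M^*$.

Write $\phi_0(x)=m_0(B_0^\top x)$. Lemma S.1 applies to the class
$$\mathcal F=\{x\mapsto m(B^\top x):m\in\mathcal M^*,\ B^\top B=I_k\}$$
and to $\{(\phi-\phi_0)^2:\phi\in\mathcal F\}$. Comparing $\hat m_\theta$ with $m_0$ gives
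$$\|r_\theta-\epsilon\|_n^2\le\|m_0(U_\theta)-m_0(U)\|_n^2+2\mathbb P_n[\epsilon(\hat m_\theta-m_0)(U_\theta)]\le C|\theta|^2+O_p(\rho_n).$$
Lemma S.1(a) transfers this bound to the population norm. Since $|U_\theta-U|\le C|\theta|$, (3.1) follows. The class $\mathcal M^*$ is compact in $\|\cdot\|_{\mathcal U}$ and $U$ has support $\mathcal U$, so $L_2$ convergence implies uniform convergence.

In the same way, $\hat m(\hat B^\top\cdot)\to\phi_0$ in $L_2(P_X)$ in probability. Compactness and Section 2.2 show that the span of $\hat B$ converges to that of $B_0$. ∎

**Local notation.** Fix $t_n\to0$ with $t_n\ge\rho_n^{1/2}$ and $\mathbb P(|\hat\theta|\le t_n)\to1$. Put $\Theta_n=\{|\theta|\le t_n\}$. Choose $\eta_n\to0$, with $\eta_n\ge t_n$, so that with probability tending to one
$$|U_\theta-U|\le\eta_n\quad\text{and}\quad\|\hat m_\theta-m_0\|_{\mathcal U}\le\eta_n\qquad\text{for all }\theta\in\Theta_n .$$
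We work on this event. Define
$$\omega_n(u)=\eta_n+\sup\{|\xi-\nabla m_0(u)|:\ \xi\in\partial m(u'),\ m\in\mathcal M_L,\ \|m-m_0\|_{\mathcal U}\le\eta_n,\ |u'-u|\le\eta_n\}.$$

Subgradients of convergent convex functions converge at points where the limit is differentiable (Rockafellar 1970, Theorem 24.5). So the bounded functions $\omega_n$ tend to zero almost everywhere on $\mathcal U$. If $m_0$ is $C^1$, the convergence is uniform on compact subsets of the interior. By dominated convergence and Markov's inequality,
$$\mathbb P_n[(1+\epsilon^2)\,\omega_n(U)^2]=o_p(1). \tag{S.1}$$
In what follows, factors $o_p(1)$ and $O_p(1)$ are random variables that do not depend on $\theta$.

## S.2 Deformations of the design

For $\mathbf u=(u_1,\dots,u_n)\in(\mathbb R^k)^n$, put
$$\Phi(\mathbf u)=\min_{m\in\mathcal M_L}\frac1n\sum_i\{Y_i-m(u_i)\}^2 .$$
Then $Q_n(\theta)=\Phi(\mathbf U_\theta)$, where $\mathbf U_\theta=(U_{\theta,i})_{i\le n}$. The function $\sqrt\Phi$ is Lipschitz and at most $\|Y\|_n$. Hence $\Phi$ is Lipschitz, and $Q_n$ is Lipschitz on $\Theta_n$ with constant $O_p(1)$.

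Call $\theta$ *regular* if the points $U_{\theta,i}$ are distinct and $\Phi$ is differentiable at $\mathbf U_\theta$. When $\theta$ is fixed, write $u_i=U_{\theta,i}$, $z_i=\hat m_\theta(u_i)$ and $r_i=Y_i-z_i$.

**Lemma S.2.** *Under (A1) and (B1), each fixed $\theta$ is almost surely regular. Hence, almost surely, almost every $\theta$ is regular. At a regular $\theta$,*
$$\nabla_{u_i}\Phi=-\frac2n\,r_i\xi_i\qquad\text{for some }\xi_i\in\partial\hat m_\theta(u_i).$$
*The vectors $r_i\xi_i$ are Borel functions of $(U_{\theta,j},Y_j)_{j\le n}$.*

*Proof.* By (B1), a mixture $\nu$ of the laws $\Lambda_u$ over a countable dense set of $u$ dominates all of them. So the law of $(U_\theta,Y)$ is dominated by the product of Lebesgue measure and $\nu$. The theorems of Rademacher and Fubini give the first two claims.

Write $\nabla_{u_i}\Phi=-2\gamma_i/n$. Move $u_i$ in a direction $w$ and keep $\hat m_\theta$ as a competitor. This gives $\gamma_i^\top w\ge r_i\,\hat m_\theta'(u_i;w)$ for all $w$, where $\hat m_\theta'(u_i;w)$ is the directional derivative.

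If $r_i<0$, this says that $\gamma_i/r_i$ is a subgradient. If $r_i>0$, then $(\gamma_i/r_i)^\top w\ge\xi^\top w$ for every subgradient $\xi$ and all $w$, so $\gamma_i/r_i=\xi$. If $r_i=0$, then $\gamma_i=0$ and any subgradient will do. Partial derivatives of a continuous function are Borel. ∎

For a regular $\theta$ and a $C^2$ field $v:\mathcal O\to\mathbb R^k$, define
$$D_n(\theta;v)=\frac1n\sum_i r_i\,\xi_i^\top v(u_i)=-\frac12\,\frac{d}{ds}\Big|_{s=0}\Phi\big((u_i+sv(u_i))_{i\le n}\big).$$
This is linear in $v$. The matrix $\beta_n(\theta)$ of Section 4 satisfies $\langle\beta_n(\theta),\Delta\rangle=D_n(\theta;\Delta^\top g)$. We write $[v]=\sup_{\mathcal O}\|Dv\|+\sup_{\mathcal O}\|D^2v\|$.

Call a pair $(i,j)$ with $i\ne j$ *tight* if $z_j=z_i+\xi_i^\top(u_j-u_i)$. Then $\hat m_\theta$ is affine on the segment $[u_i,u_j]$. If (B3) holds and $|\hat m_\theta-m_0|\le\eta$ on that segment, comparing values at the midpoint gives
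$$|u_j-u_i|^2\le16\eta/\kappa . \tag{S.2}$$

**Lemma S.3.** *Let $\theta$ be regular, $p$ convex, $\varphi$ semiconvex and $\lambda\ge0$. Suppose that*
$$\lambda R_p(u_i,u_j)+R_\varphi(u_i,u_j)>\xi_i^\top R_v(u_i,u_j)\qquad\text{for all tight }(i,j), \tag{S.3}$$
$$\lambda\{L^2-\xi_i^\top\nabla p(u_i)\}-\xi_i^\top\nabla\varphi(u_i)+\xi_i^\top Dv(u_i)\xi_i>0\qquad\text{whenever }|\xi_i|=L. \tag{S.4}$$
*Then*
$$D_n(\theta;v)\ge\mathbb P_n[r_\theta\,\varphi(U_\theta)]-\lambda\,\mathbb P_n[r_\theta(\hat m_\theta-p)(U_\theta)].$$

*Proof.* For $s>0$ put
$$u_i^s=u_i+sv(u_i),\qquad z_i^s=z_i+s\big[\lambda\{p(u_i)-z_i\}+\varphi(u_i)\big],$$
$$\xi_i^s=\xi_i+s\big[\lambda\{\nabla p(u_i)-\xi_i\}+\nabla\varphi(u_i)-Dv(u_i)^\top\xi_i\big].$$
Consider the quantity $z_j^s-z_i^s-(\xi_i^s)^\top(u_j^s-u_i^s)$ for $i\ne j$. At $s=0$ it is positive unless $(i,j)$ is tight. For a tight pair it is zero, and its derivative is $\lambda R_p+R_\varphi-\xi_i^\top R_v>0$. Similarly, (S.4) says that $|\xi_i^s|^2$ has negative derivative when $|\xi_i|=L$.

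So for small $s>0$, the function $\max_i\{z_i^s+(\xi_i^s)^\top(u-u_i^s)\}$ lies in $\mathcal M_L$ and takes the value $z_j^s$ at $u_j^s$. Thus $\Phi(\mathbf u^s)\le n^{-1}\sum_i(Y_i-z_i^s)^2$, with equality at $s=0$. Comparing right derivatives at zero proves the lemma. ∎

Define $\pi_n(\theta)=\mathbb P_n[r_\theta(\hat m_\theta-m_0)(U_\theta)]$. Write
$$r_\theta=\epsilon+\{m_0(U)-m_0(U_\theta)\}-(\hat m_\theta-m_0)(U_\theta)$$
and use $xy-y^2\le x^2/4$. This gives
$$\pi_n(\theta)\le\mathbb P_n[\epsilon(\hat m_\theta-m_0)(U_\theta)]+C|\theta|^2. \tag{S.5}$$

**Lemma S.4.** *Simultaneously for all regular $\theta\in\Theta_n$ and all $v$, we have $|D_n(\theta;v)|\le o_p(1)[v]$. Under (B3), we also have $|D_n(\theta;v)|\le C[v]\,\pi_n(\theta)$.*

*Proof.* Let $p$ be strongly convex on $\mathcal O$ with $\sup_{\mathcal O}|\nabla p|<L$, and take $\varphi=0$. Since $|R_v(u,u')|\le[v]|u'-u|^2/2$, conditions (S.3) and (S.4) hold for both $v$ and $-v$ whenever $\lambda>C[v]$, where $C$ depends on $p$. Hence
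$$|D_n(\theta;v)|\le C[v]\,\mathbb P_n[r_\theta(\hat m_\theta-p)(U_\theta)].$$
Under (B3), take $p=m_0$. In general, take $p(u)=m_0(u)+\delta|u|^2$ with $\delta$ small and fixed. The last average is then
$$-\delta\,\mathbb P_n[\epsilon|U|^2]+O\big(\eta_n(1+\mathbb P_n|\epsilon|)\big)=o_p(1).\qquad∎$$

## S.3 Expansion of the profile criterion

**Proposition S.5.** *Assume (A1)–(A3), (B1) and (B2). There are events $\Omega_n$ with $\mathbb P(\Omega_n)\to1$, numbers $\delta_n\to0$, and jointly measurable variables $Z_n(\theta)\ge0$ with*
$$\sup_{\theta\in\Theta_n}\mathbb E\exp\{cZ_n(\theta)^2\}\le C,$$
*such that on $\Omega_n$, for all regular $\theta\in\Theta_n$,*
$$\big|-\tfrac12\nabla Q_n(\theta)-S_n+J\theta-\beta_n(\theta)\big|\le\delta_n\{|\theta|+n^{-1/2}Z_n(\theta)\}. \tag{S.6}$$

*Proof.* Finitely many $o_p(1)$ factors appear below. Let $\Omega_n$ be the event, within the one fixed in Section S.1, on which all of them are at most a small constant times $\delta_n$, where $\delta_n\to0$ slowly. Let $Z_n(\theta)$ be the least nonnegative number for which (S.6) holds. Set it to zero off $\Omega_n$ and at nonregular $\theta$. It suffices to prove a sub-Gaussian tail bound for $Z_n(\theta)$ at each fixed $\theta$, one coordinate at a time.

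Fix $\theta$ and a unit matrix $\Delta$. The derivative $\dot B$ of $B_\theta$ in the direction $\Delta$ equals $\binom0\Delta+O(|\theta|)$. Put
$$W=X-h_\theta(U_\theta),\qquad e=Y-m_0(U_\theta),\qquad \zeta=r_\theta\xi-e\nabla m_0(U_\theta),\qquad a_\theta=\nabla m_0(U_\theta)^\top\dot B^\top W .$$
By Lemma S.2 and the chain rule,
$$-\tfrac12\langle\nabla Q_n(\theta),\Delta\rangle=D_n(\theta;\dot B^\top h_\theta)+\mathbb P_n[\zeta^\top\dot B^\top W]+\mathbb P_n[e\,a_\theta].$$
We treat the three terms in turn.

**Step 1.** By (B2), $[\dot B^\top h_\theta-\Delta^\top g]\le C|\theta|$. By Lemma S.4, the first term is $\langle\beta_n(\theta),\Delta\rangle+o_p(1)|\theta|$.

**Step 2.** Let $\mu=\mathbb E(W\mid U_\theta,Y)$, written as $\mu(U_\theta,Y)$. We claim that
$$\mathbb E|\mu|^2\le C|\theta|^2. \tag{S.7}$$
Let $X'$ be a conditionally independent copy of $X$ given $U_\theta$. Then $|U-U'|\le C|\theta|$. Define
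$$T(x)=\int\mu(B_\theta^\top x,y)\,\Lambda_{B_0^\top x}(dy),$$
and define $T_2(x)$ in the same way with $|\mu|^2$ in place of $\mu$. Since $X$ and $X'$ share the value of $U_\theta$, the Cauchy–Schwarz inequality and (B1) give
$$|T(X)-T(X')|\le C|\theta|\,\{T_2(X)+T_2(X')\}^{1/2}.$$
Also $\mathbb E[W^\top T(X')]=0$, because $\mathbb E(W\mid U_\theta)=0$. As $W$ is bounded,
$$\mathbb E|\mu|^2=\mathbb E[W^\top T(X)]=\mathbb E\big[W^\top\{T(X)-T(X')\}\big]\le C|\theta|\,(\mathbb E|\mu|^2)^{1/2}.$$
This proves (S.7).

The variables $|\mu_i|^2$ are i.i.d. and bounded, so (S.7) gives $\mathbb E\exp(cn\|\mu\|_n^2)\le\exp(Cn|\theta|^2)$. Hence $\|\mu\|_n\le C|\theta|+xn^{-1/2}$ with probability at least $1-e^{-cx^2}$.

Now condition on $(U_{\theta,j},Y_j)_{j\le n}$. By Lemma S.2, this fixes all the $\zeta_i$. The vectors $W_i-\mu_i$ are conditionally independent, centered and bounded. Apply Hoeffding's inequality to $W-\mu$ and the Cauchy–Schwarz inequality to $\mu$. With probability at least $1-Ce^{-cx^2}$,
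$$|\mathbb P_n[\zeta^\top\dot B^\top W]|\le C\|\zeta\|_n\,(|\theta|+xn^{-1/2}).$$
Finally, $|\zeta|\le C(1+|\epsilon|)\,\omega_n(U)$. By (S.1), $\|\zeta\|_n$ is bounded by an $o_p(1)$ variable that does not depend on $\theta$.

**Step 3.** Put $\alpha=a_\theta-\langle\Delta,\ell\rangle$, a function of $X$. By (B2), $|\alpha|\le C\omega_n(U)$. The mean value theorem for convex functions gives
$$e-\epsilon=-\langle\theta,V\nabla m_0(U)^\top\rangle+O(|\theta|\,\omega_n(U)).$$
Since $\mathbb E[\langle\theta,V\nabla m_0(U)^\top\rangle\langle\Delta,\ell\rangle]=\langle J\theta,\Delta\rangle$, the law of large numbers and (S.1) yield
$$\mathbb P_n[e\,a_\theta]=\langle S_n-J\theta,\Delta\rangle+\mathbb P_n[\epsilon\alpha]+o_p(1)|\theta|.$$

It remains to bound $\mathbb P_n[\epsilon\alpha]$. The inequality $e^{y-y^2/2}\le1+y+y^2/2$ and (A3) show that, for all real $s$,
$$\mathbb E\exp\Big\{s\sum_i\epsilon_i\alpha_i-\frac{s^2}2\sum_i(\epsilon_i^2+\bar\sigma^2)\alpha_i^2\Big\}\le1 .$$
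By (S.1), we may assume $\mathbb P_n[(\epsilon^2+\bar\sigma^2)\alpha^2]\le\delta_n^2$ on $\Omega_n$. Therefore
$$\mathbb P\big(\Omega_n,\ |\mathbb P_n[\epsilon\alpha]|>\delta_nxn^{-1/2}\big)\le2e^{-x^2/2}.$$
The three steps together give the tail bound. ∎

The next lemma turns these pointwise bounds into a uniform one.

**Lemma S.6.** *Let $n^{-1/2}\le s_n\le t_n'\le t_n$, and let $\bar\beta_n$ be deterministic matrices. Suppose that, for some random variables $A_n\ge0$,*
$$|\beta_n(\theta)-\bar\beta_n|\le A_ns_n+o_p(1)|\theta|\qquad\text{for all regular }|\theta|\le t_n'.$$
*Then, uniformly in $|\theta|\le t_n'$,*
$$\Big|\tfrac12\{Q_n(0)-Q_n(\theta)\}-\langle S_n+\bar\beta_n,\theta\rangle+\tfrac12\langle\theta,J\theta\rangle\Big|\le CA_ns_n(|\theta|+s_n)+o_p(1)(|\theta|+s_n)^2 .$$

*Proof.* Let $\Gamma_n(\theta)$ be the expression inside the absolute value. It is Lipschitz and vanishes at $0$. Fix $q>k(d-k)$, and let $\operatorname{av}_R$ denote the Lebesgue average over $\{|\theta|\le R\}$. Morrey's inequality (Evans 2010, Section 5.6.2) gives
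$$\sup_{|\theta|\le R}|\Gamma_n(\theta)|\le CR\,(\operatorname{av}_R|\nabla\Gamma_n|^q)^{1/q}.$$

Put $R_j=\min(2^js_n,t_n')$ and $M_n^q=\sum_{j\ge0}2^{-jq}\operatorname{av}_{R_j}Z_n^q$. By Proposition S.5 and Fubini's theorem, $M_n=O_p(1)$. On $\Omega_n$, (S.6) and the hypothesis give
$$(\operatorname{av}_{R_j}|\nabla\Gamma_n|^q)^{1/q}\le A_ns_n+\{o_p(1)+\delta_n(1+M_n)\}\,2^js_n .$$
Given $\theta$, use the least $j\ge0$ with $2^js_n\ge|\theta|$. For this $j$ we have $2^js_n\le2(|\theta|+s_n)$. ∎

## S.4 Proofs of Theorems 4.1 and 4.2

*Proof of Theorem 4.1.* In case (ii), $[\Delta^\top g]=0$, so $\beta_n\equiv0$ by Lemma S.4. In case (i), Lemma S.4, (S.5) and Lemma S.1(b) give
$$|\beta_n(\theta)|\le C\pi_n(\theta)\le o_p(n^{-1/2})+C|\theta|^2\qquad\text{on }\Theta_n .$$
In both cases Lemma S.6 applies with $s_n=n^{-1/2}$, $t_n'=t_n$, $\bar\beta_n=0$ and $A_n=o_p(1)$. Uniformly on $\Theta_n$,
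$$Q_n(0)-Q_n(\theta)=2\langle S_n,\theta\rangle-\langle\theta,J\theta\rangle+o_p(|\theta|^2+n^{-1}). \tag{S.8}$$
The left side is nonnegative at $\hat\theta$, and $S_n=O_p(n^{-1/2})$. Hence $\hat\theta=O_p(n^{-1/2})$.

Comparing (S.8) at $\hat\theta$ and at $\tilde\theta=J^{-1}S_n$ gives $\langle\hat\theta-\tilde\theta,J(\hat\theta-\tilde\theta)\rangle=o_p(n^{-1})$. It follows also that
$$Q_n(0)-Q_n(\hat\theta)=\langle S_n,J^{-1}S_n\rangle+o_p(n^{-1}).$$
In the homoscedastic case, $\sqrt nS_n\xrightarrow{d}N(0,\sigma^2J)$, and $Q_n(\hat\theta)\xrightarrow{p}\sigma^2$ by (3.1). This proves (4.1). ∎

*Proof of Theorem 4.2.* Lemma S.4, (S.5) and Lemma S.1(a) give $|\beta_n(\theta)|\le O_p(\rho_n)+C|\theta|^2$. Apply Lemma S.6 with $s_n=\rho_n$, $\bar\beta_n=0$ and $A_n=O_p(1)$. Since $Q_n(\hat\theta)\le Q_n(0)$, we get $c|\hat\theta|^2\le O_p(\rho_n)(|\hat\theta|+\rho_n)$. ∎

## S.5 The local overfit for $k\ge5$

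Assume the conditions of Theorem 4.3. For a convex polytope $K$ and a positive definite matrix $A$, let $\mathcal D(K,A)$ be the class of functions $\varphi$ that vanish off $K$ and for which $\varphi(u)+u^\top Au/2$ is convex on $\mathbb R^k$. These classes have two elementary properties.

* Restricting to lines shows that each $\varphi\in\mathcal D(K,A)$ has Lipschitz constant at most $\|A\|\operatorname{diam}K$ and is bounded by $\|A\|(\operatorname{diam}K)^2$. So Lemma S.1 applies to $\mathcal D(K,A)$.
* In the sense of distributions, $\nabla^2\varphi\succeq-A1_K$. If polytopes $K_j$ have disjoint interiors and $\varphi_j\in\mathcal D(K_j,A_j)$, then $\nabla^2\sum_j\varphi_j\succeq-\sum_jA_j1_{K_j}$.

For a marked Poisson process of intensity $\tau$, put
$$F(K,A,\tau)=\mathbb E\sup_{\varphi\in\mathcal D(K,A)}\sum_i\epsilon_i\varphi(Z_i).$$

**Lemma S.7.** *The limit (4.2) exists and lies in $(0,\infty)$. For every cube $K$, with volume $|K|$,*
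$$F(K,A,\tau)\le\mathfrak c\,(\det A)^{1/k}\tau^{1-2/k}|K| .$$
*The ratio of the two sides tends to one if $A$ is fixed and $\tau|K|\to\infty$.*

*Proof.* Write $F(K)=F(K,I,1)$. It is translation invariant. By the second property above, $F(K)\ge\sum_jF(K_j)$ whenever the $K_j\subset K$ have disjoint interiors.

Let $N_R$ be the number of points in $[0,R]^k$. Rescaling to the unit cube and using Lemma S.1(a) gives
$$F([0,R]^k)\le CR^2\,\mathbb E\big[N_R^{1-2/k}\big]\le CR^k .$$
Also $F([0,1]^k)>0$, because the class contains a small smooth bump and its negative, and $\epsilon$ is nondegenerate by (B1). Thus $\mathfrak c:=\sup_RR^{-k}F([0,R]^k)$ lies in $(0,\infty)$.

Let $K$ be a parallelepiped. Packing a large cube with translates of $K$ gives $F(K)\le\mathfrak c|K|$. Packing a large dilate $RK$ with translates of a fixed cube gives $\liminf_{R\to\infty}F(RK)/|RK|\ge\mathfrak c$. In particular (4.2) holds.

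Finally, let $T=tA^{1/2}$ with $t^k=\tau(\det A)^{-1/2}$. The substitution $\varphi\mapsto t^2\varphi\circ T^{-1}$ gives $F(K,A,\tau)=t^{-2}F(TK)$, and $|TK|=\tau|K|$. ∎

**Proposition S.8.** *Let $\mathcal A$ be as in (4.4).*

*(a) We have*
$$\sup\{\mathbb P_n[\epsilon(m-m_0)(U)]:m\in\mathcal M_L,\ \|m-m_0\|_{\mathcal U}\le\eta_n\}\le n^{-2/k}\{\mathcal A(H)+o_p(1)\}.$$

*(b) Let $A$ be a continuous positive definite matrix field on $\mathcal U$, and let $\delta>0$. There are a compact set $K_0$ in the interior of $\mathcal U$, a number $\delta'>0$ with $A\succ\delta'I$, and random functions $\varphi_n$ vanishing off $K_0$, such that*
$$\nabla^2\varphi_n\succeq-(A-\delta'I)1_{K_0},\qquad|\varphi_n|\le Cn^{-2/k}\log^2n,\qquad|\nabla\varphi_n|\le Cn^{-1/k}\log n,$$
*and $\mathbb P_n[\epsilon\varphi_n(U)]\ge n^{-2/k}\{\mathcal A(A)-\delta\}$ with probability tending to one.*

*Proof.* We begin with three facts about $\sup_\varphi\mathbb P_n[\epsilon\varphi(U)]$ over a uniformly bounded class.

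First, its variance is $O(n^{-1})$ by the Efron–Stein inequality. Second, replacing the number of terms in the sum by an independent Poisson variable with mean $n$ changes its expectation by $O(n^{-1/2})$. Both effects are negligible at the scale $n^{-2/k}$. Third, after Poissonization the expectation increases with the intensity. This follows from Jensen's inequality, because added points carry independent centered marks.

It is therefore enough to bound expectations, and on a cube $K$ we may compare the intensity $nf$ with $n\max_Kf$ or $n\min_Kf$.

(a) Fix $\delta>0$. Choose finitely many closed cubes $K_j$ in the interior of $\mathcal U$, with disjoint interiors, and matrices $A_j$ with $A_j\succ H$ on $K_j$, such that
$$\mathbb P\Big(U\notin\bigcup_jK_j\Big)<\delta,\qquad \mathfrak c\sum_j(\det A_j)^{1/k}\big(\max_{K_j}f\big)^{1-2/k}|K_j|\le\mathcal A(H)+\delta .$$
Let $K_j^\circ$ be a slightly smaller concentric cube. Choose a smooth function $\chi_j$ that is positive on $K_j^\circ$ and negative on $\partial K_j$. Scale it down so that $\nabla^2\chi_j\succeq H-A_j$ on $K_j$.

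Given $m$ as in the statement, put $\varphi_j=(m-m_0+\chi_j)_+1_{K_j}$. On $K_j$, the function $\varphi_j+u^\top A_ju/2$ is a maximum of two convex functions. For large $n$, uniformly in $m$, the function $\varphi_j$ vanishes near $\partial K_j$ and equals $m-m_0+\chi_j$ on $K_j^\circ$. Hence $\varphi_j\in\mathcal D(K_j,A_j)$, and
$$m-m_0=\sum_j\big\{\varphi_j-\varphi_j1_{K_j\setminus K_j^\circ}-\chi_j1_{K_j^\circ}\big\}+(m-m_0)1_{(\cup_jK_j^\circ)^c}.$$

Multiply by $\epsilon$, average, and take the expected supremum over $m$. By Lemma S.7, the terms $\varphi_j$ contribute at most $n^{-2/k}\{\mathcal A(H)+\delta+o(1)\}$. The fixed functions $\chi_j1_{K_j^\circ}$ contribute $O(n^{-1/2})$.

By Lemma S.1(c), the terms $\varphi_j1_{K_j\setminus K_j^\circ}$ contribute at most $\delta n^{-2/k}$ once each $K_j^\circ$ is close enough to $K_j$. By the same lemma, the last term contributes at most $C\delta^{1-2/k}n^{-2/k}$, with $C$ independent of the cubes. Let $\delta\to0$.

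(b) Choose cubes $K_j$ as before, a number $\delta'>0$, and matrices with $0\prec A_j\preceq A-\delta'I$ on $K_j$, such that
$$\mathfrak c\sum_j(\det A_j)^{1/k}\big(\min_{K_j}f\big)^{1-2/k}|K_j|\ge\mathcal A(A)-\delta/2 .$$
Let $K_0=\bigcup_jK_j$. Cut each $K_j$ into equal cubes $K$ with side of order $n^{-1/k}\log n$. Consider all sums of one function from each class $\mathcal D(K,A_j)$.

By the two properties listed before Lemma S.7, these sums satisfy the three stated bounds. The supremum over such sums is the sum of the suprema over the small cubes, and $n|K|\to\infty$. Lemma S.7 bounds its expectation below by $n^{-2/k}\{\mathcal A(A)-\delta/2-o(1)\}$. Take $\varphi_n$ to be a near-maximizer. ∎

## S.6 Proof of Theorem 4.3

Fix $M\ge1$. All estimates in this section are uniform over regular $\theta$ with $|\theta|\le Mn^{-2/k}$.

**Step 1: the overfit at $\theta$.** By the definition of $\omega_n$,
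$$|(\hat m_\theta-m_0)(U_\theta)-(\hat m_\theta-m_0)(U)|\le C|\theta|\,\omega_n(U).$$
So (S.5), (S.1) and Proposition S.8(a) give
$$\pi_n(\theta)\le n^{-2/k}\{\mathcal A(H)+o_p(1)\}. \tag{S.9}$$

**Step 2: a lower bound for $D_n$.** Fix $\Delta$, and put $v=\Delta^\top g$ and $M_v=\sum_l(\partial_lm_0)\nabla^2v_l$. Take $\lambda$ so large that
$$\lambda\kappa>L[v],\qquad \lambda(L-L_0)>L[v].$$
Then $A=\lambda H-M_v$ is positive definite. Fix $\delta>0$, and take $K_0$, $\delta'$ and $\varphi_n$ from Proposition S.8(b) for this $A$. We check the hypotheses of Lemma S.3 with $p=m_0$ and $\varphi=\varphi_n$.

Condition (S.4) holds for large $n$, since $\lambda(L-L_0)>L[v]$ and $\sup|\nabla\varphi_n|\to0$.

For (S.3), let $(i,j)$ be tight and put $w=u_j-u_i$. By (S.2), $|w|\le C\eta_n^{1/2}$. If $u_i$ is farther than this from $K_0$, then $R_{\varphi_n}(u_i,u_j)=0$, and (S.3) follows from $\lambda\kappa>L[v]$.

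Otherwise $u_i$ lies in a fixed compact subset of the interior of $\mathcal U$. There $\xi_i=\nabla m_0(u_i)+o(1)$ uniformly, so Taylor's theorem gives
$$\lambda R_{m_0}-\xi_i^\top R_v=\tfrac12w^\top A(u_i)w+o(|w|^2).$$
The Hessian bound on $\varphi_n$ and the continuity of $A$ give
$$R_{\varphi_n}\ge-\tfrac12w^\top\{A(u_i)-\delta'I/2\}w .$$
The sum of these two expressions is positive for large $n$, which is (S.3).

By (3.1), $\|r_\theta-\epsilon\|_n=O_p(n^{-1/k})$. The bounds on $\varphi_n$ and its gradient then give
$$\mathbb P_n[r_\theta\varphi_n(U_\theta)]=\mathbb P_n[\epsilon\varphi_n(U)]+O_p(n^{-3/k}\log^2n).$$
Lemma S.3 and (S.9) now show that, with probability tending to one,
$$n^{2/k}D_n(\theta;v)\ge\mathcal A(\lambda H-M_v)-\lambda\mathcal A(H)-2\delta .$$

**Step 3: the limit.** The functional $\mathcal A$ is homogeneous of degree one. As $\lambda\to\infty$,
$$\mathcal A(\lambda H-M_v)-\lambda\mathcal A(H)\to-\frac{\mathfrak c}k\int_{\mathcal U}\operatorname{tr}(H^{-1}M_v)(\det H)^{1/k}f^{1-2/k}\,du=\langle b,\Delta\rangle .$$
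The same argument applies to $-\Delta$, and $D_n$ is linear in $v$. Hence $\beta_n(\theta)=n^{-2/k}\{b+o_p(1)\}$.

Apply Lemma S.6 with $s_n=\rho_n$, $t_n'=M\rho_n$, $\bar\beta_n=\rho_nb$ and $A_n=o_p(1)$. Since $S_n=o_p(\rho_n)$,
$$\rho_n^{-2}\{Q_n(0)-Q_n(\rho_n\vartheta)\}\xrightarrow{p}2\langle b,\vartheta\rangle-\langle\vartheta,J\vartheta\rangle$$
uniformly in $|\vartheta|\le M$. The limit has the unique maximizer $J^{-1}b$. Since $M$ is arbitrary and $\hat\theta/\rho_n$ is tight by Theorem 4.2, both conclusions follow. ∎

## S.7 Proof of Theorem 4.5

Put $s_n=\sqrt{\log n/n}$. Fix a closed cube $K_0\subset\{1/2\le|u|<1\}$.

**Lemma S.9.** *In Example 4.4 with $k=4$, there are random $C^2$ functions $\varphi_n$ supported in $K_0$ with*
$$\|\nabla^2\varphi_n\|\le\tfrac14,\qquad|\nabla\varphi_n|\le Cn^{-1/6},\qquad|\varphi_n|\le Cn^{-1/3},$$
*such that $\mathbb P_n[\epsilon\varphi_n(U)]\ge cs_n$ with probability tending to one.*

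*Proof.* The supremum of $\mathbb P_n[\epsilon\varphi(U)]$ over this class of functions is nonnegative. Its variance is $O(n^{-5/3})$ by the Efron–Stein inequality. So it suffices to show that its expectation is at least $cs_n$.

Subdivide $K_0$ dyadically. Keep the $N\asymp\log n$ generations whose side lengths $a_1>\dots>a_N$ lie in $[n^{-1/5},n^{-1/6}]$. Fix a nonzero smooth function $\psi$ supported in the open unit cube. For a cube $K$ of generation $j$, let $\psi_K$ be $\psi$ translated and dilated to $K$, and put
$$G_K=(na_j^4)^{-1/2}\sum_i\epsilon_i\psi_K(U_i).$$

By Chernoff's bound, with probability tending to one, every such $K$ contains at most $Cna_j^4$ points and satisfies $\sum_i\psi_K(U_i)^2\ge cna_j^4$. Condition on such a design. Then the $G_K$ are jointly Gaussian with variances in $[c,C]$. If $K'\subset K$ have generations $j'\ge j$, then $|\operatorname{Cov}(G_K,G_{K'})|\le C4^{j-j'}$.

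For $\alpha>0$, let
$$\phi_j=\alpha\sum_{l\le j}\ \sum_{K\text{ of generation }l}a_l^2\,G_K\psi_K .$$
Call a cube *good* if $\sup_K\|\nabla^2\phi_j\|\le1/4$ holds for it and for each of its ancestors, where $j$ is the generation of the cube $K$ concerned. Let $\varphi$ be the sum of the terms $\alpha a_j^2G_K\psi_K$ over all good cubes.

At almost every $u\in K_0$, the Hessian $\nabla^2\varphi(u)$ is zero or equals $\nabla^2\phi_j(u)$, where $j$ is the last generation in which the cube $K_j(u)$ containing $u$ is good. So $\|\nabla^2\varphi\|\le1/4$. The other two bounds follow because $\varphi$ and $\nabla\varphi$ vanish on the boundaries of the first generation cubes.

Fix $u$. By the covariance bound, each entry of $\nabla^2\phi_{j'}(u)-\nabla^2\phi_j(u)$ has variance at most $C\alpha^2|j'-j|$. Comparison with a Gaussian random walk, by the Sudakov–Fernique inequality, gives $\mathbb E\max_j\|\nabla^2\phi_j(u)\|\le C\alpha\sqrt N$.

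The oscillation of $\nabla^2\phi_j$ on $K_j(u)$ is at most
$$C\alpha\sum_{l\le j}2^{l-j}|G_{K_l(u)}|\le C\alpha\max_l|G_{K_l(u)}| ,$$
and the right side has mean at most $C\alpha\sqrt N$. By Markov's inequality, $K_N(u)$ fails to be good with probability at most $C\alpha\sqrt N$.

Take $\alpha=\delta/\sqrt N$ with $\delta$ a small constant. The Cauchy–Schwarz inequality then gives
$$\mathbb E\big[G_{K_j(u)}^21\{K_j(u)\text{ is good}\}\big]\ge c-C\sqrt\delta\ge c/2 .$$
Finally,
$$\mathbb P_n[\epsilon\varphi(U)]=\frac{\alpha}{\sqrt n}\int_{K_0}\sum_{j\le N}G_{K_j(u)}^2\,1\{K_j(u)\text{ is good}\}\,du .$$
Its expectation is at least $c\alpha N/\sqrt n\ge cs_n$. ∎

*Proof of Theorem 4.5.* Steps 1 and 2 are uniform over regular $\theta$ with $|\theta|\le n^{-2/5}$.

**Step 1: the subgradients.** A ball of small radius $s$ centered in $\mathcal U$ has $P_U$-probability at least $cs^6$. So (3.1) and the Lipschitz bound give $\|\hat m_\theta-m_0\|_{\mathcal U}^8=O_p(\rho_n)$. With probability tending to one, this norm is at most $\eta=n^{-1/17}$.

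Fix $i$, and write $u=u_i$ and $\xi=\xi_i$. The function $\Psi(y)=|y|^2/2-\xi^\top y$ is minimized over the unit ball at $y^*=\xi/\max(1,|\xi|)$. The subgradient inequality for $\hat m_\theta$ gives $\Psi(u)\le\Psi(y^*)+C\eta$. The point $u$ lies within $C\eta$ of the ball, so strong convexity gives $|u-y^*|\le C\sqrt\eta$. Thus
$$\xi=\tau u+O(\sqrt\eta)\qquad\text{for some }\tau\in[1,L].$$

**Step 2: the bias.** Take $v(u)=(4-|u|^2)u=-6g(u)$. For a tight pair, $w=u_j-u_i$ satisfies $|w|\le C\sqrt\eta$ by (S.2). Direct calculation and Step 1 give
$$-\xi^\top R_v(u,u+w)=2(u^\top w)(\xi^\top w)+|w|^2\xi^\top u+|w|^2\xi^\top w\ge(|u|^2-C_1\sqrt\eta)\,|w|^2 .$$

Apply Lemma S.3 with $p=m_0$, $\lambda=(2C_1+1)\sqrt\eta$, and $\varphi_n$ from Lemma S.9. The remainder $R_{\varphi_n}$ vanishes unless the segment $[u_i,u_j]$ meets $K_0$. In that case $|u|^2\ge1/4-o(1)$ and $R_{\varphi_n}\ge-|w|^2/8$. So (S.3) holds. Condition (S.4) holds because $Dv(u)\succeq(4-3|u|^2)I\succeq I/2$ at the data points and $\sup|\nabla\varphi_n|\to0$.

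By (S.5), $\lambda\pi_n(\theta)\le O_p(\sqrt\eta\,\rho_n)=o_p(n^{-1/2})$. By (3.1) and Lemma S.9,
$$\mathbb P_n[r_\theta\varphi_n(U_\theta)]-\mathbb P_n[\epsilon\varphi_n(U)]=O_p\big(\rho_n^{1/2}n^{-1/3}+n^{-2/5}n^{-1/6}\big)=o_p(n^{-1/2}).$$
Let $\Delta_*=-I_4/2$, which has norm one. We conclude that, for some $c_1>0$ and with probability tending to one,
$$\langle\beta_n(\theta),\Delta_*\rangle\ge c_1s_n\qquad\text{for all regular }|\theta|\le n^{-2/5}. \tag{S.10}$$

**Step 3: a descent direction.** Put $c_2=c_1/(6\|J\|)$, and suppose that $|\hat\theta|\le c_2s_n$. Let $y$ be uniform on $\{|y|\le n^{-2}\}\subset\mathbb R^{16}$, and let $t$ be independent and uniform on $[0,c_2s_n]$. Let $\nu$ be the law of $\hat\theta+y+t\Delta_*$ given the data. It has density at most $Cn^{32}$ and is supported in $\{|\theta|\le3c_2s_n\}$.

By Jensen's inequality and Proposition S.5,
$$\exp\Big\{c\Big(\int Z_n\,d\nu\Big)^2\Big\}\le Cn^{32}\int_{\Theta_n}e^{cZ_n(\theta)^2}\,d\theta=O_p(n^{32}).$$
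Thus $n^{-1/2}\int Z_n\,d\nu=O_p(s_n)$. Integrate (S.6) against $\nu$, and use (S.10) and $S_n=o_p(s_n)$. This gives
$$\tfrac12\,\mathbb E_y\big[Q_n(\hat\theta+y)-Q_n(\hat\theta+y+c_2s_n\Delta_*)\big]\ge c_2s_n^2\,\{c_1/2-o_p(1)\}.$$
But $\hat\theta$ minimizes $Q_n$, which is Lipschitz with constant $O_p(1)$. So the left side is at most $O_p(n^{-2})$. Therefore $\mathbb P(|\hat\theta|\le c_2s_n)\to0$. ∎

## S.8 Verification of (B2) on ellipsoids

Suppose first that $X$ lies in the unit ball, with density given by a function $p\in C^\infty(\mathbb R^d)$ that is positive on the closed ball. Complete $B$ to an orthogonal matrix $(B,B_\perp)$, smoothly in a neighborhood of a given $B$. With $s^2=1-|u|^2$,
$$\mathbb E(X\mid B^\top X=u)=Bu+B_\perp\frac{\int_{|z|\le1}sz\,p(Bu+sB_\perp z)\,dz}{\int_{|z|\le1}p(Bu+sB_\perp z)\,dz}.$$
Both integrals are smooth in $(B,u,s)$ and even in $s$. By Whitney (1943), they are smooth functions of $(B,u,s^2)$. In Example 4.4 they are polynomials in $(u,s^2)$. The denominator is positive for $|u|\le1$, so the conditional mean extends smoothly to a neighborhood of the ball, jointly in $(B,u)$. This gives (B2).

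If $X=T\tilde X+x_0$ with $\tilde X$ as above and $T$ invertible, use the polar decomposition $T^\top B=\tilde BR$. It is smooth in $B$, and conditioning on $B^\top X$ is the same as conditioning on $\tilde B^\top\tilde X$.
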